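\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A quartic multi-matrix model with infinitely many cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Hermitian one-matrix model with a polynomial potential, and in the two-matrix models that have been solved by vector equilibrium problems, the eigenvalues fill finitely many intervals and their limiting density is algebraic. We show that both properties fail for general polynomial multi-matrix models. For an explicit confining potential of degree four, the eigenvalue distribution of one of the matrices converges to a measure whose support consists of infinitely many intervals and a Cantor set. The dimension of the Cantor set can be arbitrarily close to any number in $(0,1)$, and the Stieltjes transform satisfies no algebraic equation.

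We also prove that every real number greater than $2$ occurs as the critical exponent at the edge of the spectrum, and that the largest eigenvalues do not obey the Tracy--Widom scaling.
\end{abstract}

\section{Introduction}

\subsection{Matrix models and their cuts}

A Hermitian multi-matrix model is a probability measure
\begin{equation}\label{eq:general}
\frac1{\mathcal Z_N}e^{-N\Tr P(M_1,\dots,M_d)}\ud M_1\cdots\ud M_d
\end{equation}
on $d$-tuples of $N\times N$ Hermitian matrices, where $P$ is a self-adjoint polynomial in non-commuting variables. A first question about \eqref{eq:general} is what the spectrum of $M_1$ looks like as $N\to\infty$.

For $d=1$ the limiting eigenvalue distribution $\mu$ is an equilibrium measure. It is supported on finitely many intervals, called cuts, and its Stieltjes transform solves a quadratic equation. Deift, Kriecherbauer and McLaughlin \cite{DKM} proved that the number of cuts is finite for all real analytic potentials. The mass within distance $\varepsilon$ of an endpoint is of order $\varepsilon^\gamma$ with $\gamma$ a half-integer, and generically $\gamma=3/2$ \cite{KM}.

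\subsection{Earlier results for several matrices}

Much work on the two-matrix model $P=V(M_1)+W(M_2)-\tau M_1M_2$ has gone into extending this picture. Guionnet \cite{Gu} characterized the limit by a variational problem. For quartic $W$, vector equilibrium problems were found by Duits and Kuijlaars \cite{DK}, by Duits, Geudens and Kuijlaars \cite{DGK}, and by Duits, Kuijlaars and Mo \cite{DKMo}. They lead to finitely many cuts and to an algebraic spectral curve. The phase diagram of \cite{DGK}, which was the starting point for the present work, contains a multi-critical point with no one-matrix analogue, later analyzed in \cite{DG}. Its exponent is still rational. For chains of matrices, algebraic curves were derived from loop equations by Eynard \cite{Ey}.

Results for other models point the same way. The support is connected under suitable convexity assumptions on $P$ \cite{GS}. Polynomials in free semicircular variables have algebraic Stieltjes transforms \cite{SS}. Log-gases with analytic many-body interactions have finitely many cuts \cite{BGK}. For non-convex $P$ little is known, see the discussion in \cite{JNP}. The work closest to ours is that of Guionnet and Maurel-Segala \cite{GMS} on \eqref{eq:general} at low temperature. In their examples the spectra concentrate near finitely many points as the temperature tends to zero.

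\subsection{Aim of this paper}

We ask whether finitely many cuts, an algebraic curve and rational exponents are features of all confining polynomial models. We show that all three fail, already for potentials of degree four and without tuning to a critical point. To our knowledge, no model \eqref{eq:general} with infinitely many cuts was known before.

The construction couples the spectrum of a matrix to contracted copies of itself. As in the Kazakov--Migdal model \cite{KaMi}, the coupling is through a Harish-Chandra--Itzykson--Zuber (HCIZ) integral. At zero temperature it forces the spectrum to be self-similar. The main point is that, at a fixed positive temperature, the resulting gaps survive on all scales.

\section{Statement of main results}

\subsection{The model}

Fix an integer $L\ge12$, put $p=1/L$, and choose $\theta$ with
\begin{equation}\label{eq:theta}
\sqrt{2p}\le\theta\le\tfrac12-p.
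\end{equation}
Let $f_\pm(x)=\theta x\pm(1-\theta)$ and $n=LN$. To an $N\times N$ Hermitian matrix $X$ we attach two $n\times n$ matrices with $L$ diagonal blocks,
\[
A=\diag(X,\dots,X),\qquad B=\diag\bigl(f_-(X),0,\dots,0,f_+(X)\bigr).
\]
The model is the probability measure $\mathbb P_N$ proportional to
\begin{equation}\label{eq:model}
\exp\Bigl(-\frac nt\Tr\bigl[(ZZ^*-3-A)^2+(Z^*Z-3-B)^2\bigr]-N\Tr V(X)\Bigr)\ud X\ud Z .
\end{equation}
Here $Z$ is a complex $n\times n$ matrix, $t>0$ is the temperature, and $V$ is any real polynomial that is bounded from below.

Split $Z$ into $L^2$ blocks of size $N$, and write each block as $M'+iM''$ with $M',M''$ Hermitian. Then \eqref{eq:model} takes the form \eqref{eq:general} with $M_1=X$, $d=2L^2+1$, and a polynomial $P$ that does not depend on $N$. If $V$ is quartic, then $P$ has degree four. It is then confining in the strong sense that $\Tr P\ge c\sum_j\Tr M_j^4-CN$, because $\Tr(ZZ^*)^2\le2\Tr(ZZ^*-3-A)^2+2\Tr(3+A)^2$.

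We fix $M$ such that
\begin{equation}\label{eq:V}
\sgn(x)V'(x)\ge-M\ \text{ on }\R,\qquad |V'|,|V''|,|V'''|\le M\ \text{ on }[-2,2].
\end{equation}
From now on the positive constants $c$, $C$ and $t_0$ depend only on $L$ and $M$. We write
\[
q=2p\theta^2,\qquad \lambda=(1-p)\theta,\qquad \Lambda=(1+p)\theta,\qquad g_k=\tfrac12p\lambda^k .
\]
By \eqref{eq:theta},
\begin{equation}\label{eq:basic}
4p^2\le q\le p/2,\qquad \lambda^2\ge\tfrac32p,\qquad \Lambda<\tfrac12 .
\end{equation}

Here is the heuristic picture. As $t\to0$ the matrices $A$ and $B$ must become isospectral, since $ZZ^*$ and $Z^*Z$ are. The eigenvalue distribution of $X$ then solves
\[
\mu=p\,(f_-)_*\mu+(1-2p)\,\delta_0+p\,(f_+)_*\mu ,
\]
an inhomogeneous version of Hutchinson's equation \cite{Hu}. In generation $k$ the solution has $2^k$ atoms of mass $(1-2p)p^k$, each isolated by a distance of order $\theta^k$. At temperature $t$ an atom of mass $m$ should spread over a distance at most of order $\sqrt{tm}$, as it does under free convolution with a semicircle \cite{Bi}. Since $\sqrt p<\theta$, the spread is smaller than the spacing for every $k$.

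\subsection{Gaps between the eigenvalues}

Let $\chi_-(s)=ps$ and $\chi_+(s)=1-p+ps$. For a word $w=\iota_1\dots\iota_k$ in the letters $-,+$, of length $|w|=k\ge0$, put
\[
I_w=\chi_{\iota_1}\circ\dots\circ\chi_{\iota_k}\bigl((0,1)\bigr),\qquad
J_w=\chi_{\iota_1}\circ\dots\circ\chi_{\iota_k}\bigl((p,1-p)\bigr).
\]
The endpoints of $J_w$ divide $I_w$ into $I_{w-}$, $J_w$ and $I_{w+}$. We call them \emph{division points of level $k$}. They are multiples of $p^{k+1}$.

Our first result gives a gap at every division point, down to the scale of single eigenvalues.

\begin{theorem}\label{th:gaps}
Let $0<t<t_0$ and $N=L^K$. Define $\kappa<1/2$ by $\lambda=L^{-\kappa}$. With probability at least $1-CN^3\exp(-N^{1-2\kappa})$, the eigenvalues $x_1\le\dots\le x_N$ of $X$ lie in $[-1-2p,1+2p]$ and satisfy
\begin{equation}\label{eq:gaps}
x_{\sigma N+1}-x_{\sigma N}\ge g_k
\end{equation}
for every $k<K$ and every division point $\sigma$ of level $k$.
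\end{theorem}

Taking $\sigma=1-1/N$ gives $x_N-x_{N-1}\ge cN^{-\kappa}$. This is much larger than the spacing $N^{-2/3}$ at a Tracy--Widom edge. The proof of Theorem \ref{th:gaps} is in Section \ref{sec:gaps}.

\subsection{Limit of eigenvalue counting measures}

The next theorem is the main result.

\begin{theorem}\label{th:limit}
Let $L\ge1000$ and $0<t<t_0$. As $N\to\infty$ through all integers, the measures $\frac1N\sum_i\delta_{x_i}$ converge weakly, almost surely, to a deterministic probability measure $\mu$ with a continuous density $\rho$. The following statements hold.
\begin{itemize}
\item[\rm(a)] The support of $\mu$ is a disjoint union
\[
\supp\mu=\cC\cup\bigcup_w\Gamma_w
\]
of a Cantor set $\cC$ and intervals $\Gamma_w=[\alpha_w,\beta_w]$, one for each finite word. Its connected components are the intervals $\Gamma_w$ and the points of $\cC$. Moreover $\mu(\Gamma_w)=(1-2p)p^{|w|}$.
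\item[\rm(b)] In the interior of $\Gamma_w$,
\[
\frac{L^2}{4\pi t}\le\frac{\rho(x)}{\sqrt{(x-\alpha_w)(\beta_w-x)}}\le\frac{L^2}{\pi t}.
\]
\item[\rm(c)] The Hausdorff dimension of $\cC$ lies between $\log2/\log(1/\lambda)$ and $\log2/\log(1/\Lambda)$.
\end{itemize}
\end{theorem}

The proof is completed in Section \ref{sec:limit}. By fixing $\theta\in(0,1/2)$ and taking $L$ large, we can bring the dimension as close as we like to any number in $(0,1)$.

\begin{corollary}
The Stieltjes transform $\int(z-x)^{-1}\ud\mu(x)$ is not algebraic. It satisfies no nontrivial linear differential equation with polynomial coefficients.
\end{corollary}

\begin{proof}
In either case it would continue analytically from the upper half-plane across all but finitely many real points, and $\rho$ would be real analytic there. By (a) and (b), $\rho$ is not analytic at any of the points $\alpha_w$.
\end{proof}

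\subsection{Critical behavior}

Our last result concerns the edge $E=\max\supp\mu$.

\begin{theorem}\label{th:exponent}
Under the assumptions of Theorem \ref{th:limit}, the limit
\[
\gamma=\lim_{\varepsilon\to0+}\frac{\log\mu([E-\varepsilon,E])}{\log\varepsilon}
\]
exists, depends continuously on $\theta$, and satisfies
\begin{equation}\label{eq:gamma}
\frac{\log L}{\log(1/\lambda)}\le\gamma\le\frac{\log L}{\log(1/\Lambda)}.
\end{equation}
For every $V$ and every real $\gamma_0>2$ there are $L$, $t$ and $\theta$ for which $\gamma=\gamma_0$.
\end{theorem}

This is proved in Section \ref{sec:exponent}.

The three theorems hold on an open set of parameters $(\theta,t,V)$, where $V$ ranges over polynomials of any fixed even degree. So the singular behavior occupies a whole region of the phase diagram, whereas in \cite{KM} it is non-generic and in \cite{DGK} it is confined to curves. We do not claim stability under arbitrary non-commutative perturbations of $P$. We have not tried to minimize the number of matrices, and we leave open whether two matrices suffice.

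\subsection{Overview of the rest of the paper}

Section \ref{sec:prelim} collects four properties of the HCIZ integral. In Section \ref{sec:gaps} we open the gaps one level at a time, by pulling two neighboring eigenvalues apart. In Section \ref{sec:eq} we pass to an equilibrium problem. The gaps split it into infinitely many pieces, and we show that each piece is weakly coupled. This gives uniqueness and the form of the density in Section \ref{sec:limit}. Section \ref{sec:exponent} obtains the exponent from a recurrence relation for the centers of the cuts.

In all proofs $t$ is assumed to be small enough in terms of $L$ and $M$.

\section{Preliminaries on the HCIZ integral}\label{sec:prelim}

For $a,b\in\R^k$ we put $m=k/n$ and
\[
\psi(a,b)=\frac tn\log\int_{U(k)}\exp\Bigl(\frac nt\Tr\bigl(\diag(a)\,U\diag(b)\,U^*\bigr)\Bigr)\ud U ,
\]
with normalized Haar measure. We write $|\cdot|$ for the Euclidean norm and $\osc a=\max a-\min a$. The Vandermonde determinant is $\Delta(a)=\prod_{i<j}(a_j-a_i)$.

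\subsection{Results from the literature}

We use the following known facts.
\begin{itemize}
\item[(F1)] \cite{HC,IZ} We have $e^{n\psi(a,b)/t}=c_{k,n,t}\det(e^{na_ib_j/t})/(\Delta(a)\Delta(b))$. The determinant is positive if $a$ and $b$ are strictly increasing.
\item[(F2)] \cite{GZ} Suppose that $n\to\infty$, that $k/n$ has a positive limit, and that $a,b$ have bounded entries and weakly convergent empirical distributions. Then $\psi(a,b)/n$ converges, and the limit depends only on $t$ and the limiting data.
\item[(F3)] \cite[Section 4.4]{AGZ} The group $SU(k)$ with the Hilbert--Schmidt metric has Ricci curvature $k/2$. By the Bakry--\'Emery criterion, a probability measure on $SU(k)$ whose log-density has Hessian at most $k/4$ satisfies $\operatorname{Var}f\le\frac4k\,\mathbb E|\nabla f|^2$.
\item[(F4)] \cite{BAG,HP} Under the probability measure proportional to $\Delta(x)^2\ud x$ on $[-2,2]^N$, the empirical measure obeys a large deviation principle with speed $N^2$. The rate function is $-\iint\log|x-y|\ud\nu\ud\nu$ plus a constant.
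\item[(F5)] \cite[Chapter IV]{ST}, \cite[Chapter 2]{LL} Let $\tau>0$, and let the difference quotients of $Q'$ lie between two positive constants. The minimizer of $\int Q\ud\nu-\tau\iint\log|x-y|\ud\nu\ud\nu$ among measures on $\R$ of a given mass is supported on an interval $[\alpha,\beta]$, with density
\[
\frac{\sqrt{(x-\alpha)(\beta-x)}}{2\pi^2\tau}\int_\alpha^\beta\frac{Q'(x)-Q'(y)}{x-y}\frac{\mathrm dy}{\sqrt{(y-\alpha)(\beta-y)}} .
\]
\end{itemize}

\subsection{Auxiliary lemmas}

Write $u=\nabla_a\psi$ and $v=\nabla_b\psi$. Expectations over $U$ refer to the probability measure proportional to the integrand in $\psi$.

\begin{lemma}\label{lem:convex}
We have $\psi(a,b)=\psi(b,a)$, and $\psi$ is convex and permutation invariant in each argument. There is a doubly stochastic matrix $\pi$ with $u=\pi b$ and $v=\pi^Ta$. If $a_i\le a_j$ then $u_i\le u_j$, and likewise for $b$ and $v$.
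\end{lemma}

\begin{proof}
The symmetries are those of Haar measure, and convexity is H\"older's inequality. Differentiation gives $\pi_{ij}=\mathbb E|U_{ij}|^2$. The last assertion holds for the gradient of any convex permutation invariant function.
\end{proof}

In the next two lemmas $a=(a',a'')$ and $b=(b',b'')$, with $a',b'\in\R^j$ and $0<j<k$. We put $G_a=\min a''-\max a'$ and $G_b=\min b''-\max b'$.

\begin{lemma}\label{lem:force}
If $G_a>0$ and $G_b\ge0$, then
\[
u_i\ge\min b''-\frac{tm}{G_a}\quad(i>j),\qquad u_i\le\max b'+\frac{tm}{G_a}\quad(i\le j).
\]
\end{lemma}

\begin{proof}
By symmetry and continuity we may take $a$ and $b$ strictly increasing. Let $D_l$ be the minor of $(e^{na_rb_s/t})$ with $r,s\ge l$. We claim that $D_l/D_{l+1}$ increases with $a_i$ when $l<i$.

Let $[y,y']$ be $D_l$ with $a_l,a_i$ replaced by $y,y'$, and let $[y]$ be $D_{l+1}$ with $a_i$ replaced by $y$. In both cases we put the rows in increasing order, so that the minors are positive. For $y<y'$ close to $a_i$, the three-term Pl\"ucker relation reads
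\[
[a_l,y']\,[y]-[a_l,y]\,[y']=[y,y']\,[a_l]>0 .
\]
This proves the claim.

Hence $D_1/D_{j+1}$ increases with $a_i$ for $i>j$. By (F1),
\[
u_i\ge\partial_{a_i}\psi(a'',b'')-\frac tn\sum_{l\le j}\frac1{a_i-a_l}.
\]
The first inequality now follows from Lemma \ref{lem:convex}. The second follows on replacing $(a,b)$ by $(-a,-b)$.
\end{proof}

The next proof uses the relation between HCIZ integrals and non-intersecting Brownian bridges, which also underlies \cite{Ma,GZ,Gu}.

\begin{lemma}\label{lem:factor}
There is an absolute constant $C_0$ such that, if $G_a,G_b\ge C_0\sqrt{tm}$, then
\[
\psi(a,b)=\psi(a',b')+\psi(a'',b'')-\frac tn\sum_{l\le j<i}\log\bigl((a_i-a_l)(b_i-b_l)\bigr)+c_{j,k,n,t}-e,
\]
where $0\le e\le\frac tn\log2$ and $c_{j,k,n,t}$ does not depend on $a,b$.
\end{lemma}

\begin{proof}
Again take $a,b$ strictly increasing. By (F1) it is enough to show that the determinant for $(a,b)$, divided by those for $(a',b')$ and $(a'',b'')$, lies in $[\frac12,1]$. Consider two independent families of non-intersecting Brownian bridges on $[0,1]$, with variance $t/n$ per unit time, going from $a'$ to $b'$ and from $a''$ to $b''$. By the Karlin--McGregor formula \cite{KMG}, the quotient is the probability that the two families avoid each other.

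By Dyson's theorem \cite[Section 4.3]{AGZ}, the first family is the eigenvalue process of a Hermitian Brownian motion started at $\diag(a')$ and conditioned on its final spectrum. This matrix process is
\[
(1-s)\diag(a')+sU\diag(b')U^*+Y_s,
\]
with $U$ a random unitary matrix and $Y$ a Hermitian Brownian bridge. Doob's inequality and the standard bound on the norm of a GUE matrix give $\mathbb E\sup_s\|Y_s\|\le c_0\sqrt{tm}$, with $c_0$ absolute. So with probability at least $3/4$ the first family stays below $(1-s)\max a'+s\max b'+4c_0\sqrt{tm}$. The second family has the corresponding lower bound. We can take $C_0=8c_0$.
\end{proof}

\begin{lemma}\label{lem:weak}
Suppose that $\osc a\cdot\osc b\le tm/4$. Then for $\alpha,\beta\in\R^k$,
\[
\frac{\mathrm d^2}{\mathrm d\varepsilon^2}\psi(a+\varepsilon\alpha,b+\varepsilon\beta)\Big|_{\varepsilon=0}
\le\frac4{tm}\bigl(|\alpha|\osc b+|\beta|\osc a\bigr)^2+2|\alpha||\beta| .
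\]
Moreover
\begin{equation}\label{eq:lip}
|u_i-u_j|\le\frac{4(\osc b)^2}{tm}|a_i-a_j|,\qquad |v_i-v_j|\le\frac{4(\osc a)^2}{tm}|b_i-b_j| .
\end{equation}
\end{lemma}

\begin{proof}
We may integrate over $SU(k)$, and we identify vectors with diagonal matrices. Taking the commutator with $a$ has norm at most $\osc a$ on Hilbert--Schmidt matrices. So the log-density of $U$ has Hessian at most $\frac nt\osc a\osc b\le k/4$, and (F3) applies.

The second derivative equals $\frac nt\operatorname{Var}f+2\,\alpha\cdot\pi\beta$, where $f=\Tr(\alpha UbU^*+aU\beta U^*)$. Since $|\nabla f|\le|\alpha|\osc b+|\beta|\osc a$, the first bound follows. Now take $\beta=0$ and integrate that bound along the segment from $a$ to the vector with $a_i$ and $a_j$ exchanged. On this segment the oscillation is at most $\osc a$. This gives \eqref{eq:lip} for $u$, and the case of $v$ is symmetric.
\end{proof}

\section{Proof of Theorem \ref{th:gaps}}\label{sec:gaps}

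\subsection{Reduction to eigenvalues}

For $x\in\R^N$ let $a(x)\in\R^n$ be obtained by repeating each coordinate $L$ times in place, and let
\[
b(x)=\bigl(f_-(x_1),\dots,f_-(x_N),0,\dots,0,f_+(x_1),\dots,f_+(x_N)\bigr)\in\R^n .
\]
Then $|a(x)|^2+|b(x)|^2=L(1+q)|x|^2+\text{const}$. Put
\[
\mathcal H(x)=\tfrac12L(1+q)|x|^2-\psi(a(x),b(x)).
\]
Since $\psi(a,b)\le|a||b|$, we have $\mathcal H(x)\ge c|x|^2-CN$.

We call a symmetric $C^2$ function $R$ on $\R^N$ \emph{admissible} if it is bounded from below, if $\sgn(x_i)\partial_iR\ge-M-6$ everywhere, and if its Hessian is at most $M+6$ on $[-2,2]^N$. Let $\mathbb Q_N^R$ be the probability measure on $\R^N$ with density
\[
\Pi(x)\ \propto\ \Delta(x)^2\exp\Bigl(-\frac nt\mathcal H(x)-NR(x)\Bigr).
\]
For $R=\sum_iV(x_i)$ we write $\mathbb Q_N$. Other choices of $R$ will be needed in Section \ref{sec:eq}.

We use twice the elementary fact that the mean of $y\mapsto\log|y-z|$ over an interval of length $\ell$ is at least $\log(\ell/2)-1$, for every real $z$.

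\begin{lemma}\label{lem:norm}
For admissible $R$ we have $\mathbb Q_N^R(\max_i|x_i|>1+2p)\le CNe^{-N}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the conditional density of $x_i$ given the other coordinates. Let $r\ge1+2p$ and $r\ge\max_{j\ne i}|x_j|$. For $x_i=y\in[(1-p/10)r,r]$, Lemma \ref{lem:convex} gives
\begin{align*}
\frac1L\partial_i\mathcal H&\ge(1+q)y-(\theta r+1-\theta)-2p\theta r\\
&=(1-\theta)\bigl((1-2p\theta)r-1\bigr)-(1+q)(r-y).
\end{align*}
The first term is at least $\frac5{14}pr$, because $p\le1/12$. So the right-hand side is at least $pr/4$. For $y$ in $Y=[(1-p/10)r,(1-p/20)r]$ it follows that
\[
\log\frac{\varphi(y)}{\varphi(r)}\ge N\Bigl(\frac{cr^2}t-Cr\Bigr)+2\sum_{j\ne i}\log\frac{|y-x_j|}{2r}.
\]
Each logarithm on the right has mean at least $-C$ over $Y$. Jensen's inequality and $\int_Y\varphi\le1$ give $\varphi(r)\le Ce^{-Nr^2}$. Negative values are treated in the same way. We conclude by integrating over $r$ and summing over $i$.
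\end{proof}

\begin{lemma}\label{lem:compare}
For $N\ge C$, the law of the unordered eigenvalues of $X$ under $\mathbb P_N$ is at most $4\,\mathbb Q_N$.
\end{lemma}

\begin{proof}
Write $Z=S^{1/2}U$. Then $\mathrm dZ$ is a constant times the product of Lebesgue measure on positive definite $S$ and Haar measure on $U$. With $B'=UBU^*$, the first trace in \eqref{eq:model} equals
\[
2\Tr\bigl(S-3-\tfrac12(A+B')\bigr)^2+\tfrac12\Tr(A-B')^2 .
\]
If we integrated over all Hermitian $S$, the eigenvalues of $X$ would have law $\mathbb Q_N$. The restriction $S>0$ inserts the probability that $3+\frac12(A+B')$, plus a GUE matrix with entries of variance $t/(4n)$, is positive definite. This factor is at most $1$, and it is at least $1/2$ when $\|X\|\le2$. By Lemma \ref{lem:norm} its mean is at least $1/4$.
\end{proof}

\subsection{Opening the gaps}

In view of Lemma \ref{lem:compare}, Theorem \ref{th:gaps} is a consequence of the following statement.

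\begin{lemma}\label{lem:gaps}
The conclusion of Theorem \ref{th:gaps} holds under $\mathbb Q^R_N$ for every admissible $R$.
\end{lemma}

\begin{proof}
Let $\Omega_k$ be the event that $\max|x_i|\le1+2p$ and that \eqref{eq:gaps} holds at all levels below $k$. Fix a word $w$ of length $k<K$ and an endpoint $\sigma$ of $J_w$. Order the coordinates increasingly, and put $i=\sigma N$ and $G=x_{i+1}-x_i$. We will show that
\begin{equation}\label{eq:step}
\mathbb Q_N^R\bigl(\Omega_k\cap\{G<g_k\}\bigr)\le N^2\exp(-N\lambda^{2k}).
\end{equation}
There are fewer than $N$ division points of level below $K$, and $N\lambda^{2K}=N^{1-2\kappa}$. So \eqref{eq:step} and Lemma \ref{lem:norm} imply the lemma.

Let $x\in\Omega_k$ with $G<g_k$, and write $a=a(x)$, $b=b(x)$. We identify the coordinates of $\R^n$ with the cells of length $1/n$ in $(0,1)$, and those of $\R^N$ with the cells of length $1/N$. The vector $b$ is nondecreasing. Its gaps at level $0$ are at least $1-\theta-\theta(1+2p)\ge p=2g_0$. Its gaps at level $j\ge1$ are $\theta$ times those of $x$ at level $j-1$. Thus at every level $j\le k$ the gaps of $b$ are at least $(1+p)g_j$. In particular its gap $G'$ at $\sigma$ satisfies
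\begin{equation}\label{eq:Gprime}
G'\ge(1+p)g_k .
\end{equation}

Put $\eta=pg_k/10$. For $y\in[\eta/2,\eta]$ let $x^y$ be obtained from $x$ by moving $x_i$ to $x_i-y$ and $x_{i+1}$ to $x_{i+1}+y$, without reordering. Write $a^y=a(x^y)$ and $b^y=b(x^y)$. We compare $\Pi(x^y)$ with $\Pi(x)$ in four steps.

\emph{Step 1: the potentials.} The term $\frac12L(1+q)|x|^2$ increases by $L(1+q)y(G+y)$. As a function of $x_{i+1}-x_i$ with $x_i+x_{i+1}$ fixed, $R$ is even and has second derivative at most $C$. So it increases by at most $Cy(G+y)$.

\emph{Step 2: the change in $b$.} Let $v$ be the gradient of $\psi(a^y,\cdot)$ at $b$. By Lemma \ref{lem:convex} it is ordered like $b$, so that $v\cdot(b^y-b)\ge0$. Convexity gives $\psi(a^y,b^y)\ge\psi(a^y,b)$.

\emph{Step 3: eigenvalues outside $I_w$.} At each level $j<k$, the vectors $a$, $a^y$ and $b$ are separated at the division points by at least $g_j/2$. By \eqref{eq:basic} this exceeds $C_0\sqrt{tp^j}$. We may therefore apply Lemma \ref{lem:factor} $2k$ times, starting at level $0$, to isolate the coordinates in $I=I_w$. The result is
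\[
\psi(a^y,b)-\psi(a,b)\ge\psi(a_I^y,b_I)-\psi(a_I,b_I)-\frac{tL^2}n\bigl(\Xi(x^y)-\Xi(x)\bigr)-\frac{2kt}n\log2 ,
\]
where $\Xi(x)$ is the sum of $\log|x_l-x_j|$ over $l$ inside $I$ and $j$ outside $I$. The same sum occurs in $\log\Delta(x)^2$ with coefficient $2$. Its total contribution to $\log\Pi(x^y)-\log\Pi(x)$ is therefore $(2-L^2)(\Xi(x^y)-\Xi(x))$. This is nonnegative, since each function $\log|\cdot-x_j|$ with $j$ outside $I$ is concave on $[x_i-y,x_{i+1}+y]$.

\emph{Step 4: eigenvalues inside $I_w$.} Here $m=p^k$. When the two eigenvalues have moved a distance $z$, the two parts of $a_I^z$ are separated by at least $z$. We use Lemma \ref{lem:force}, together with the bound $\min b_I\le u_l\le\max b_I$ and $\osc b_I\le4$. This yields
\[
\psi(a_I^y,b_I)-\psi(a_I,b_I)\ge LyG'-2L\int_0^y\min\Bigl(4,\frac{tm}z\Bigr)\ud z
\ge LyG'-2Ltm\Bigl(1+\log\frac4{tm}\Bigr).
\]
In $\Delta(x)$, at most $2Nm$ factors with both indices in $I$ are changed. Each was at most $4$, and after the move its logarithm has mean at least $\log(\eta/4)-1$ over $y$.

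We now add the four contributions. Write $\langle\cdot\rangle$ for the mean over $y\in[\eta/2,\eta]$, and recall that $Np^k\ge1$. Then
\[
\Bigl\langle\log\frac{\Pi(x^y)}{\Pi(x)}\Bigr\rangle\ge\frac{NL^2}t\Bigl\langle y\bigl(G'-(1+q+Ct)(G+y)\bigr)\Bigr\rangle-CNp^k\Bigl(k+\log\frac1t\Bigr).
\]
We have $1+q+Ct\le1+0.6p$ and $G+y\le(1+0.1p)g_k$. By \eqref{eq:Gprime}, the factor multiplying $y$ is at least $pg_k/4$. So the first term is at least $cN\lambda^{2k}/t$. By \eqref{eq:basic}, the subtracted term is at most $CN\lambda^{2k}\log(1/t)$. Hence the right-hand side is at least $N\lambda^{2k}$, and Jensen's inequality gives
\[
\Pi(x)\le e^{-N\lambda^{2k}}\langle\Pi(x^y)\rangle .
\]

Return to unordered coordinates, and split the event in \eqref{eq:step} according to the labels of the two eigenvalues that are moved. There are at most $N^2$ pieces. On each of them $x\mapsto x^y$ is a translation, so the integral of $\Pi(x^y)$ is at most $1$. This proves \eqref{eq:step}.
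\end{proof}

\section{Analysis of the equilibrium problem}\label{sec:eq}

\subsection{The energy functional}

We identify a probability measure on $[-2,2]$ with its quantile function, a nondecreasing map $a:(0,1)\to[-2,2]$. Weak convergence becomes convergence in $L^1$. Statements about such functions are understood up to null sets, and $\|\cdot\|$ is the $L^2$ norm. Define $Ta$ by
\[
(Ta)(\chi_\pm(s))=f_\pm(a(s)),\qquad Ta=0\ \text{ on }(p,1-p).
\]

Let $I$ be one of the intervals $I_w$ or $J_w$, and let $a,b$ be bounded functions on $I$. For $n$ a large power of $L$, let $a^{(n)},b^{(n)}$ be their vectors of means over the cells of length $1/n$. By (F2) the limit
\[
\Psi_I(a,b)=\lim_{n\to\infty}\frac1n\psi(a^{(n)},b^{(n)})
\]
exists. On functions bounded by $2$ it satisfies $|\Psi_I|\le4|I|$, and it is Lipschitz in $L^1$ by Lemma~\ref{lem:convex}. We also put
\[
\cL_I(a)=\iint_{I\times I}\log|a(s)-a(s')|\ud s\ud s' .
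\]
We omit the subscript when $I=(0,1)$, and write $\Psi_w,\cL_w$ when $I=J_w$. With $\tau=tp^2$, the energy functional is
\[
\cE(a)=\frac{1+q}2\int a^2-\Psi(a,Ta)+\tau\int V(a)-\tau\cL(a).
\]
It is lower semicontinuous on a compact set, so it has minimizers.

\begin{lemma}\label{lem:min}
Under $\mathbb P_N$, the distance from $\frac1N\sum\delta_{x_i}$ to the set of minimizers of $\cE$ tends to zero almost surely. Every minimizer $a$ satisfies $|a|\le1+2p$. Both $a$ and $Ta$ are nondecreasing, and they jump by at least $g_k$ at every division point of level $k$.
\end{lemma}

\begin{proof}
By (F2) and compactness, $\psi(a(x),b(x))/n$ differs from the value of $\Psi(a,Ta)$ at the empirical measure by $o(1)$, uniformly on $[-2,2]^N$. By (F4) and Varadhan's lemma, $\mathbb Q_N$ conditioned on this cube obeys a large deviation principle with speed $N^2$ and rate $(\cE-\min\cE)/\tau$. The first assertion follows from Lemmas \ref{lem:norm} and \ref{lem:compare} and the Borel--Cantelli lemma.

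Let $\nu$ be any minimizer. Choose functions $\varphi_1,\varphi_2,\dots$ that separate probability measures on $[-2,2]$, with $|\varphi_j|,|\varphi_j'|,|\varphi_j''|\le1$ on $\R$. Then
\[
R(x)=\sum_iV(x_i)+N\sum_{j\ge1}2^{-j}\Bigl(\frac1N\sum_i\varphi_j(x_i)-\int\varphi_j\ud\nu\Bigr)^2
\]
is admissible. The rate function for $\mathbb Q_N^R$ vanishes only at $\nu$, so the empirical measure converges to $\nu$ under $\mathbb Q_N^R$. Lemma \ref{lem:gaps} with $K\to\infty$ gives the assertions about $a$. Those about $Ta$ follow as in the derivation of \eqref{eq:Gprime}.
\end{proof}

In particular, for every $L\ge12$ the support of any limit point has infinitely many components. The assumption $L\ge1000$ is needed only from Lemma \ref{lem:width} on.

\subsection{Factorization of the energy}

Let $\cA$ be the set of functions $a:(0,1)\to[-2,2]$ such that $a$ and $Ta$ are nondecreasing and jump by at least $g_k/2$ at each division point of level $k$. It is convex and contains all minimizers.

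The intervals $J_w$ cover $(0,1)$ up to a null set. Let $J(s)$ be the one containing $s$. If $J(s)\ne J(s')$ and the smallest $I_w$ containing $s$ and $s'$ has level $l$, then $s$ and $s'$ are separated by a division point of level $l$. Summing over $l\ge i$ and using \eqref{eq:basic}, we obtain for $a\in\cA$, $|w|=i$ and $s\in I_w$,
\begin{equation}\label{eq:thin}
\int_{I_w\setminus J(s)}\frac{\mathrm ds'}{|a(s)-a(s')|^j}\le C\Bigl(\frac p{\lambda^j}\Bigr)^i,\qquad j=1,2 .
\end{equation}
The same bound holds for $Ta$.

Let $\cL_\times$ be the part of $\cL$ that comes from pairs with $J(s)\ne J(s')$. Apply Lemma \ref{lem:factor} at all division points of level below $k$, and let $n\to\infty$. Then let $k\to\infty$. The remaining terms $\Psi_{I_w}$ with $|w|=k$ total at most $4(2p)^k$, and the logarithmic integrals converge absolutely. So on $\cA$,
\[
\Psi(a,Ta)=\sum_w\Psi_w(a,Ta)-\frac t2\bigl(\cL_\times(a)+\cL_\times(Ta)\bigr)+\text{const}.
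\]
Consequently
\begin{equation}\label{eq:split}
\cE(a)=\frac{1+q}2\int a^2-\sum_w\bigl(\Psi_w(a,Ta)+\tau\cL_w(a)\bigr)+t\,\mathcal R(a)+\text{const},
\end{equation}
where
\[
\mathcal R(a)=\bigl(\tfrac12-p^2\bigr)\cL_\times(a)+\tfrac12\cL_\times(Ta)+p^2\int V(a).
\]

By \eqref{eq:thin} with $i=0$, along any segment $a+\varepsilon\alpha$ in $\cA$ we have
\begin{equation}\label{eq:R2}
\Bigl|\frac{\mathrm d^2}{\mathrm d\varepsilon^2}\mathcal R(a+\varepsilon\alpha)\Bigr|\le C\|\alpha\|^2 .
\end{equation}
The first derivative at $\varepsilon=0$ is $\int h\alpha$, where
\[
h=(1-2p^2)H_a+p\theta\sum_\pm H_{Ta}\circ\chi_\pm+p^2V'(a),\qquad
H_a(s)=\int_{(0,1)\setminus J(s)}\frac{\mathrm ds'}{a(s)-a(s')}.
\]

\begin{lemma}\label{lem:drift}
Let $a\in\cA$ and $|w|=i$. On $I_w$ we can write $h=\Phi(a)+\tilde h$, where $|\Phi'|,|\Phi''|\le C\lambda^{-3i}$ on the convex hull of $a(I_w)$, and
\[
|\tilde h(s)-\tilde h(s')|\le C(p/\lambda^2)^i\,|a(s)-a(s')|,\qquad s,s'\in I_w .
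\]
In particular $|h(s)-h(s')|\le C|a(s)-a(s')|$ on $(0,1)$.
\end{lemma}

\begin{proof}
Consider $H_a$. The values of $a$ outside $I_w$ are at distance at least $g_i/2$ from the convex hull of $a(I_w)$. So that part of the integral can be put into $\Phi(a)$.

We compare the remaining integrals at $s$ and $s'$. If $J(s)=J(s')$, their difference is
\[
(a(s')-a(s))\int_{I_w\setminus J(s)}\frac{\mathrm dy}{(a(s)-a(y))(a(s')-a(y))},
\]
and we use the Cauchy--Schwarz inequality and \eqref{eq:thin}. Otherwise let $I'$ be the smallest interval $I_{w'}$ containing both points, and let $l\ge i$ be its level. The integral over $I_w\setminus I'$ is treated as before. The two integrals over $I'$ are each at most $C(p/\lambda)^l\le C(p/\lambda^2)^ig_l$, while $|a(s)-a(s')|\ge g_l/2$.

The same argument applies to $H_{Ta}$ on $I_{\pm w}$, since $Ta\circ\chi_\pm=f_\pm(a)$. The term $p^2V'(a)$ goes into $\Phi(a)$ by \eqref{eq:V}.
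\end{proof}

\subsection{Variational conditions}

Fix a minimizer $a$ and put $b=Ta$. On each $J_w$, regard the two gradients of $\psi$ at $(a^{(n)},b^{(n)})$ as step functions. They are bounded and nondecreasing, so along a subsequence they converge pointwise to functions $u$ and $v$. By Lemmas \ref{lem:convex} and \ref{lem:weak} these have the following properties on $J_w$.
\begin{itemize}
\item $u$ is a subgradient of $\Psi_w(\cdot,b)$ at $a$, and $v$ is a subgradient of $\Psi_w(a,\cdot)$ at $b$.
\item $u$ is nondecreasing, lies between the infimum and supremum of $b$, and has the same mean as $b$. The same holds for $v$ and $a$.
\item If $\osc a\cdot\osc b\le t|J_w|/4$, then the analogue of \eqref{eq:lip} holds with $m=|J_w|$.
\end{itemize}
Put
\begin{equation}\label{eq:F}
F=(1+q)a-u-p\theta(v\circ\chi_-+v\circ\chi_+)+th .
\end{equation}

Let $\alpha$ be supported on $J_w$, with $a+\alpha$ nondecreasing on $J_w$ and $\sup|\alpha|\le g_{|w|+1}/2$. Then $a+\alpha\in\cA$, and $Ta$ changes only on $J_{-w}$ and $J_{+w}$. Minimality, \eqref{eq:split}, \eqref{eq:R2} and the subgradient inequalities give
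\begin{equation}\label{eq:var}
\tau\bigl(\cL_w(a+\alpha)-\cL_w(a)\bigr)\le\int F\alpha+C\|\alpha\|^2 .
\end{equation}
Take $\alpha=\varepsilon\varphi(a)$ on $J_w$, with $\varphi$ Lipschitz on $[-2,2]$, and let $\varepsilon\to0$ from both sides. We obtain
\begin{equation}\label{eq:EL}
\int_{J_w}F\varphi(a)=\tau\iint_{J_w\times J_w}\frac{\varphi(a(s))-\varphi(a(s'))}{a(s)-a(s')}\ud s\ud s' .
\end{equation}
The denominator is nonzero almost everywhere, because $\cL(a)$ is finite.

\subsection{The widths of the cuts}

Put $\delta_k=\sqrt{\tau p^k}$, so that $\delta_{k-1}^2=tp^{k+1}$. Let $W_k$ be the maximum of $\osc_{J_w}a$ over $|w|=k$, and let $W_{-1}=0$. Note that $\osc_{J_w}b\le\theta W_{k-1}$ for $|w|=k$.

\begin{lemma}\label{lem:width}
If $L\ge1000$, then $W_k\le20\delta_k$ for all $k$.
\end{lemma}

\begin{proof}
We first show that, for $|w|=k$,
\begin{equation}\label{eq:width}
\osc_{J_w}a\le\osc_{J_w}u+pW_{k+1}+9\delta_k .
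\end{equation}
We use the familiar method of bounding moments by Catalan numbers. On $J_w$ write $F=(1+q)a-e$, and let $z=\sup e/(1+q)$. Let $S_j$ be the mean over $J_w$ of $((a-z)_+/\delta_k)^j$, with $S_0=1$. Where $a>z$ we have $F\ge a-z$. So \eqref{eq:EL} with $\varphi(x)=(x-z)_+^j$, and $\tau|J_w|\le\delta_k^2$, give
\[
S_{j+1}\le\sum_{i=0}^{j-1}S_iS_{j-1-i},\qquad j\ge1 .
\]
Thus $S_2\le1$, and $S_1\le1$ by Cauchy--Schwarz. By induction $S_j$ is at most the $j$th Catalan number, hence at most $4^j$. Therefore $a\le z+4\delta_k$ on $J_w$. Together with the corresponding lower bound this gives $(1+q)\osc a\le\osc e+9\delta_k$. By \eqref{eq:F} and Lemma \ref{lem:drift},
\[
\osc e\le\osc u+2p\theta W_{k+1}+Ct\osc a .
\]
Since $Ct\le q$, this proves \eqref{eq:width}.

From \eqref{eq:width} and $\osc u\le\osc b$ we get $W_j\le\frac12W_{j-1}+pW_{j+1}+9\delta_j$. Taking the supremum over $j\ge k$ yields
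\begin{equation}\label{eq:tail}
\sup_{j\ge k}W_j\le\max(W_{k-1},20\delta_k).
\end{equation}
In particular $W_0\le20\delta_0$.

Now let $k\ge1$ and assume $W_{k-1}\le20\delta_{k-1}$. By \eqref{eq:tail}, $W_k$ and $W_{k+1}$ are also at most $20\delta_{k-1}$. For $|w|=k$ we have $\osc_{J_w}b\le10\delta_{k-1}$. Since $p\le10^{-3}$, it follows that on $J_w$
\begin{equation}\label{eq:weak}
\osc a\cdot\osc b\le200\,tp^{k+1}\le\frac{t|J_w|}4,\qquad
\frac{4(\osc b)^2}{t|J_w|}\le\frac{400p}{1-2p}\le0.41 .
\end{equation}
So $\osc u\le0.41\osc a$ by \eqref{eq:lip}. Then \eqref{eq:width} gives $0.59\,W_k\le(20\sqrt p+9)\delta_k$, and hence $W_k\le20\delta_k$.
\end{proof}

\section{Proof of Theorem \ref{th:limit}}\label{sec:limit}

\subsection{Uniqueness of the minimizer}

Let $a$ and $a+\alpha$ be minimizers. We show that $\cE$ is strictly convex on the segment between them, unless $\alpha=0$. This is displacement convexity in the sense of McCann \cite{Mc}.

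Put $\beta=T(a+\alpha)-Ta$, so that $\|\beta\|^2=q\|\alpha\|^2$. The segment lies in $\cA$, and the bounds of Lemma \ref{lem:width} hold along it. So does \eqref{eq:weak}. We apply Lemma \ref{lem:weak} to the vectors of cell means and let $n\to\infty$. Along the segment, the distributional second derivative of $\Psi_w$ is then at most
\[
\frac{4p}{1-2p}\bigl(10\|\alpha\|_w+20\sqrt p\,\|\beta\|_w\bigr)^2+2\|\alpha\|_w\|\beta\|_w ,
\]
where $\|\cdot\|_w$ is the norm of $L^2(J_w)$. The sum over $w$ is at most
\[
\Bigl(\frac{4p}{1-2p}\bigl(10+20\sqrt{pq}\bigr)^2+2\sqrt q\Bigr)\|\alpha\|^2\le\frac12\|\alpha\|^2 .
\]
Each $\cL_w$ is concave on nondecreasing functions. By \eqref{eq:split} and \eqref{eq:R2}, the second derivative of $\cE$ is at least $(\frac12-Ct)\|\alpha\|^2$. Hence $\alpha=0$.

Let $\mu$ be the measure whose quantile function is the unique minimizer $a$. The almost sure convergence to $\mu$ follows from Lemma \ref{lem:min}.

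\subsection{The density on a cut}

Let $s>s'$ be points of $J_w$ and put $\xi=a(s)-a(s')$. By \eqref{eq:lip} and \eqref{eq:weak}, the increment of $u$ from $s'$ to $s$ lies in $[0,0.41\xi]$. By \eqref{eq:lip} and Lemma \ref{lem:width}, the increment of $v\circ\chi_\pm$ lies between $0$ and $1600p^2\theta\xi/(1-2p)$. The increment of $th$ is at most $Ct\xi$ in absolute value. Therefore
\[
\tfrac12\xi\le F(s)-F(s')\le2\xi .
\]
It follows that $F=Q'(a)$ on $J_w$, for a function $Q$ on $\R$ such that the difference quotients of $Q'$ lie in $[\frac12,2]$.

Let $\tilde a$ be any bounded nondecreasing function on $J_w$, and put $a_\varepsilon=a+\varepsilon(\tilde a-a)$. The function
\[
\varepsilon\mapsto\int_{J_w}Q(a_\varepsilon)-\tau\cL_w(a_\varepsilon),\qquad 0\le\varepsilon\le1,
\]
is convex. By \eqref{eq:var} and the convexity of $Q$, near $\varepsilon=0$ it is at least its value at $0$ minus $O(\varepsilon^2)$. So it is minimal at $0$.

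Thus the image under $a$ of Lebesgue measure on $J_w$ is the equilibrium measure in (F5), with mass $|J_w|=(1-2p)p^{|w|}$. Its support is an interval $\Gamma_w$, and its density is continuous and satisfies (b). The intervals $\Gamma_w$ are disjoint by Lemma \ref{lem:min}. By (b) and Lemma \ref{lem:width}, the maximum of the density on $\Gamma_w$ tends to zero as $|w|\to\infty$. Hence $\rho$ is a uniformly convergent sum of continuous functions.

\subsection{The Cantor set}

Let $c_w$ be the mean of $a$ over $J_w$, and $h_w$ that of $h$. Take $\varphi=1$ in \eqref{eq:EL}. For a word $w=\iota w'$ with first letter $\iota$ we get the recurrence relation
\begin{equation}\label{eq:rec}
(1+q)c_w=f_\iota(c_{w'})+p\theta(c_{-w}+c_{+w})-th_w .
\end{equation}
By Lemma \ref{lem:drift} we have $|h_w-h_{\tilde w}|\le C|c_w-c_{\tilde w}|$, since $a(s)-a(s')$ has constant sign on $J_w\times J_{\tilde w}$ when $w\ne\tilde w$.

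Let $D_k$ be the supremum of $|c_w-c_{\tilde w}|$ over pairs of words with a common prefix of length $k$. Subtracting two instances of \eqref{eq:rec} gives, for $k\ge1$,
\[
(1+q-Ct)D_k\le\theta D_{k-1}+2p\theta D_{k+1}\le\theta D_{k-1}+2p\theta D_k .
\]
Since $2p\theta-q\le p/2$, this implies $D_k\le\Lambda D_{k-1}$. Let $\cC_w$ be the closed convex hull of $a(I_w)$. By Lemma \ref{lem:width} and \eqref{eq:basic},
\begin{equation}\label{eq:diam}
|\cC_w|\le D_k+40\delta_k\le C\Lambda^k,\qquad |w|=k .
\end{equation}

Inside $\cC_w$, the three intervals $\cC_{w-}$, $\Gamma_w$ and $\cC_{w+}$ are separated by gaps of length at least $g_{|w|}$ that carry no mass. Hence
\[
\cC=\bigcap_k\bigcup_{|w|=k}\cC_w
\]
is a Cantor set, disjoint from the intervals $\Gamma_w$. Each of its points is a limit of such intervals, and every other point of the support belongs to one of them. Any two of the sets listed in (a) are separated by a gap. This proves (a).

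The upper bound in (c) follows from \eqref{eq:diam}. For the lower bound, give mass $2^{-|w|}$ to each $\cC\cap\cC_w$. A set of diameter less than $g_k$ meets at most one $\cC_w$ with $|w|=k$, so it has mass at most $2^{-k}$. The mass distribution principle gives the bound $\log2/\log(1/\lambda)$. This completes the proof of Theorem \ref{th:limit}. \qed

\section{Proof of Theorem \ref{th:exponent}}\label{sec:exponent}

\subsection{The contraction ratios}

Put $d_w=c_{w+}-c_w$ and $e_w=(h_{w+}-h_w)/d_w$. Then $|e_w|\le C$ and
\begin{equation}\label{eq:d}
g_{|w|}\le d_w\le C\Lambda^{|w|}.
\end{equation}
For $w=\iota w'$ define $r_w=d_w/d_{w'}>0$. Subtracting \eqref{eq:rec} for $w$ from \eqref{eq:rec} for $w+$, and dividing by $d_w$, we find
\begin{equation}\label{eq:riccati}
\frac\theta{r_w}=1+q+te_w-p\theta(r_{-w}+r_{+w}).
\end{equation}

\begin{lemma}\label{lem:ratio}
There are numbers $\varepsilon_j\to0$, depending only on $L$ and $M$, such that $|r_w-r_{\tilde w}|\le\varepsilon_j$ whenever $w$ and $\tilde w$ have a common prefix of length $j\ge1$.
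\end{lemma}

\begin{proof}
First we show that $r_w\le1$. If $r_w>1$, then \eqref{eq:riccati} gives $p\theta(r_{-w}+r_{+w})>1/2$, so one of $r_{\pm w}$ exceeds $2$. Repeating the argument produces words with arbitrarily large $d_w$, which contradicts \eqref{eq:d}.

Next, $e_w$ is a weighted mean of the quotients $(h(s)-h(s'))/(a(s)-a(s'))$ over $s\in J_{w+}$ and $s'\in J_w$. Let $w$ and $\tilde w$ have a common prefix of length $j$. We apply Lemma \ref{lem:drift} to their prefix of length $i\le j$, and use \eqref{eq:diam}. This gives
\[
|e_w-e_{\tilde w}|\le\varepsilon_j':=C\min_{i\le j}\bigl((p/\lambda^2)^i+\lambda^{-3i}\Lambda^j\bigr),
\]
and $\varepsilon_j'\to0$ uniformly in $\theta$. Let $\omega_j$ be the supremum of $|r_w-r_{\tilde w}|$ over such pairs. The words $\pm w$ and $\pm\tilde w$ again have a common prefix of length $j$. So \eqref{eq:riccati} and $r_w,r_{\tilde w}\le1$ give $\omega_j\le t\varepsilon_j'/\theta+2p\omega_j$. The lemma follows.
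\end{proof}

\subsection{The exponent}

Let $+^k$ be the word consisting of $k$ plus signs. By Lemma \ref{lem:ratio} the limit $r=\lim_kr_{+^k}$ exists, uniformly in $\theta$. Hence $d_{+^k}=r^{k+o(k)}$, and $\lambda\le r\le\Lambda$ by \eqref{eq:d}. It follows that
\[
E-c_{+^k}=\sum_{j\ge k}d_{+^j}=r^{k+o(k)},\qquad p^{k+1}\le\mu([c_{+^k},E])\le p^k .
\]
By monotonicity in $\varepsilon$, the limit $\gamma$ exists and equals $\log L/\log(1/r)$. This proves \eqref{eq:gamma}.

If $\theta$ is replaced by $\theta'$, then $\cE$ changes by at most $C|\theta-\theta'|$, uniformly in $a$. By compactness, lower semicontinuity and uniqueness, the minimizer depends continuously on $\theta$ in $L^1$. So each $c_w$, and hence each $r_w$, is continuous in $\theta$. The uniform limit $r$ is then continuous, and so is $\gamma$.

Finally, fix $V$ and $\gamma_0>2$. At $\theta=\sqrt{2p}$ the upper bound in \eqref{eq:gamma} tends to $2$ as $L\to\infty$. At $\theta=\frac12-p$ the lower bound tends to infinity. Choose $L\ge1000$ so that $\gamma_0$ lies between these two numbers, and fix $t<t_0$. Since $t_0$ does not depend on $\theta$, the intermediate value theorem gives a $\theta$ satisfying \eqref{eq:theta} for which $\gamma=\gamma_0$. \qed

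\end{document}
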